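\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Random conductances in dimension four]{Exact Heat-Kernel Asymptotics for the Random Conductances Model in the Critical Dimension}
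\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random walk on $\Z^4$ among i.i.d.\ conductances $\omega_b\in[0,1]$, assuming only that the positive ones percolate. Four is the lowest dimension $d\ge2$ in which small conductances can slow the decay of the return probability. For every law we find the quenched asymptotics of the heat kernel. On the diagonal it is the Gaussian prediction multiplied by $1+\rho(t)\log t$, where $\rho$ is a deterministic function describing the traps. It follows that the decay is standard if and only if
$\Q(s/2<\omega_b\le s)\,\Q(\omega_b\le s)^{13}\log(1/s)$
stays bounded as $s\downarrow0$, and that the local limit theorem holds if and only if this quantity tends to zero. In particular it holds for every polynomial lower tail. For an arbitrary law it holds outside a deterministic set of times of logarithmic density zero, so anomalous decay can never persist. The same results hold in discrete time.

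\smallskip\noindent
\textbf{keywords}: Random walk, Random conductances, Heat kernel, Local limit theorem, Traps, Percolation.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper is about the heat kernel of a reversible random walk whose conductances are independent, bounded from above, and allowed to come arbitrarily close to zero. Small conductances create traps, and one wants to know for which laws the traps change the decay of the return probability.

In dimensions two and three they never change its order. In dimensions five and higher they can change its exponent. Dimension four is critical: the exponent is always standard, but for some laws a logarithmic correction appears. We settle the critical dimension by computing the asymptotics of the heat kernel for every law, constants included. This continues the work of Berger, Biskup, Hoffman and Kozma \cite{BBHK}, Boukhadra \cite{B2}, Biskup and Boukhadra \cite{BB}, Biskup, Louidor, Rozinov and Vandenberg-Rodes \cite{BLRV}, and Boukhadra, Kumagai and Mathieu \cite{BKM}.

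\subsection{Description of the model}
Attach i.i.d.\ conductances $\omega_b$ to the nearest-neighbor edges of $\Z^d$, $d\ge2$. Their joint law is $\Q$, with expectation $\EE$. Our only assumption is
\begin{equation}\label{ass}
0\le\omega_b\le1,\qquad \Q(\omega_b>0)>p_c(d),
\end{equation}
where $p_c(d)$ is the threshold for bond percolation. An edge is \emph{open} if $\omega_b>0$. Let $\CC$ be the infinite open cluster and $\Q_0=\Q(\,\cdot\,|\,0\in\CC)$. For $x,y\in\CC$ put
\[
\pi_\omega(x)=\sum_{y\sim x}\omega_{xy},\qquad P_\omega(x,y)=\frac{\omega_{xy}}{\pi_\omega(x)}.
\]
The walk $X$ jumps at rate one according to $P_\omega$. Its law from $x$ is $P^\omega_x$, and its heat kernel is
\[
h_t(x,y)=\frac{P^\omega_x(X_t=y)}{\pi_\omega(y)}.
\]

Under \eqref{ass} the quenched invariance principle holds, with a deterministic covariance matrix $\sigma^2I$, $\sigma>0$; see Mathieu \cite{M}, Biskup and Prescott \cite{BP}, and Andres, Barlow, Deuschel and Hambly \cite{ABDH}. With $m=\EE[\pi_\omega(0);0\in\CC]$, it suggests the local limit
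\begin{equation}\label{gauss}
h_t(0,x)\approx\frac{1}{m\,(2\pi\sigma^2t)^{d/2}}\exp\Big(-\frac{|x|^2}{2\sigma^2t}\Big).
\end{equation}
Gaussian bounds are known for uniformly elliptic conductances \cite{Del} and for percolation clusters \cite{MR,Ba}, and \eqref{gauss} was proved in these cases by Barlow and Hambly \cite{BH}.

Fontes and Mathieu \cite{FM} found that small conductances can slow the decay of the annealed return probability. For the quenched one, it was shown in \cite{BBHK} that
\[
P^{2n}_\omega(0,0)\le C(\omega)\begin{cases}n^{-d/2},&d=2,3,\\ n^{-2}\log n,&d=4,\\ n^{-2},&d\ge5,\end{cases}
\]
and that the last bound can nearly be attained. Attention then turned to polynomial lower tails,
\begin{equation}\label{poly}
\Q(\omega_b\le s)\sim s^\gamma\qquad(s\downarrow0).
\end{equation}
Boukhadra proved that the decay is anomalous for small $\gamma$ when $d\ge5$ \cite{B1,B3}, and that the spectral dimension equals $d$ when $\gamma>d/2$ \cite{B2}. The local limit theorem was obtained for $\gamma>1/4$ in \cite{ADS} and for $\gamma>d/(8d-4)$ in \cite{BKM}. In dimension four the last condition reads $\gamma>1/7$. Whether the return probability needs such a restriction was left open in \cite{BKM}.

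Biskup and Boukhadra \cite{BB} discovered that anomalous decay does occur in dimension four. Given $\lambda_n\to\infty$, they constructed a law with $P^{2n}_\omega(0,0)\ge C(\omega)n^{-2}\lambda_n^{-1}\log n$ along a subsequence. In the other direction, $P^{2n}_\omega(0,0)=o(n^{-2}\log n)$ for every law of positive conductances \cite{BLRV}. These two results identify the worst case over all laws. They do not say which laws are anomalous, what the decay is for a given law, or whether it can be anomalous at all large times. We answer these three questions.

\subsection{Main results}
From now on $d=4$ and \eqref{ass} holds. Fix $\xi>0$, small enough for Lemma~\ref{holes} below. An edge is \emph{strong} if $\omega_b\ge\xi$, and $\hC$ is the infinite cluster of strong edges. Let $\tau$ be the hitting time of $\hC$ and define
\begin{equation}\label{rho}
S(t)=\frac1m\,\EE\big[\pi_\omega(0)P^\omega_0(\tau>t);\,0\in\CC\big],\qquad \rho(t)=t^2S''(t).
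\end{equation}
Thus $S(t)$ is the probability that the walk, started in equilibrium, has not reached $\hC$ by time $t$. It is the Laplace transform of a sub-probability measure $\mu$ on $(0,2]$; see \eqref{mu}. Hence
\begin{equation}\label{rhoprop}
\rho(t)=\int(\lambda t)^2e^{-\lambda t}\mu(d\lambda),\qquad \lim_{t\to\infty}\rho(t)=0,\qquad \int_0^\infty\rho(t)\frac{dt}t\le1 .
\end{equation}
Write $a=m^{-1}(2\pi\sigma^2)^{-2}$ and $\log_+=\max(\log,0)$.

\begin{theorem}\label{main}
For $\Q_0$-almost every $\omega$ and every $M<\infty$, as $t\to\infty$,
\begin{equation}\label{mainformula}
h_t(0,x)\sim\frac a{t^2}\bigg[\exp\Big(-\frac{|x|^2}{2\sigma^2t}\Big)+\rho(t)\log_+\frac t{1+|x|^2}\bigg],
\end{equation}
uniformly over $x\in\hC\cup\{0\}$ with $|x|\le M\sqrt t$. In particular,
\[
P^\omega_0(X_t=0)\sim\frac{a\,\pi_\omega(0)}{t^2}\big(1+\rho(t)\log t\big).
\]
\end{theorem}

So even in the anomalous regime, the environment enters the leading order only through $\pi_\omega(0)$. We say that the \emph{local limit theorem} holds if \eqref{mainformula} is true without the second term in the bracket. The next theorem decides this from the law of one conductance. For $k\ge0$ let
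\[
q_k=\Q\big(2^{-k-1}<\omega_b\le2^{-k}\big)\,\Q\big(\omega_b\le2^{-k}\big)^{13}.
\]

\begin{theorem}\label{crit}
There are $c,C>0$ such that, for all large $k$ and all $t\in[2^k,2^{k+1}]$,
\begin{equation}\label{twosided}
c\,q_k\le\rho(t)\le C\sum_{j\ge0}2^{-|j-k|}q_j .
\end{equation}
Consequently, $\Q_0$-almost surely:
\begin{enumerate}
\item[(i)] $P^\omega_0(X_t=0)=O(t^{-2})$ if and only if $\sup_kkq_k<\infty$;
\item[(ii)] the local limit theorem holds if and only if $kq_k\to0$.
\end{enumerate}
\end{theorem}

The exponent comes from the cheapest trap, a strong edge surrounded by $14$ weak ones. One of these fixes the depth of the trap, and the other $13$ need only be no larger.

\begin{corollary}\label{cor}
The following statements hold $\Q_0$-almost surely.
\begin{enumerate}
\item[(i)] The local limit theorem holds under \eqref{poly} for every $\gamma>0$. More generally, it holds if $\Q(\omega_b\le s)=o(|\log s|^{-1/14})$, or if $\Q(2^{-k-1}<\omega_b\le2^{-k})$ is eventually monotone in $k$.
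\item[(ii)] For every law there is a deterministic set $E\subset[2,\infty)$ with $\int_E\frac{dt}{t\log t}<\infty$ such that the local limit theorem holds as $t\to\infty$ outside $E$. In particular, $\liminf_{t\to\infty}t^2h_t(0,0)=a$.
\item[(iii)] Let $t_1\ge2$, $t_{j+1}\ge2t_j$ and $0<b_j\to\infty$. There is a law with $\liminf_jt_j^2h_{t_j}(0,0)/b_j>0$ if and only if $\sum_jb_j/\log t_j<\infty$. The law can then be taken on $(0,1]$.
\end{enumerate}
\end{corollary}

The results carry over to the discrete-time walk through the following statement.

\begin{corollary}\label{disc}
For $\Q_0$-almost every $\omega$ and every $M<\infty$, we have $P^n_\omega(0,x)\sim2P^\omega_0(X_n=x)$ as $n\to\infty$, uniformly over $x\in\hC\cup\{0\}$ such that $|x|\le M\sqrt n$ and $n+x_1+\dots+x_4$ is even.
\end{corollary}

\begin{remark}
The bound of \cite{BLRV} corresponds to $\rho(t)\to0$, and the examples of \cite{BB} to very sparse sequences in Corollary~\ref{cor}(iii). The exponent $1/14$ is sharp: if the law has mass proportional to $2^{-j/14}$ at $2^{-2^j}$, $j\ge0$, then $0<\limsup kq_k<\infty$. For this law the decay is standard, but $t^2h_t(0,0)$ does not converge.
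\end{remark}

The explanation of the logarithm, that traps at all spatial scales up to $\sqrt t$ contribute equally, is due to Biskup and Boukhadra \cite{BB}. The splitting of the medium into a strong cluster and holes comes from \cite{M,BP,BBHK,B2}. Those papers use a time change; we work with the resolvent, from which the holes can be eliminated exactly by a Schur complement. A truncated Green function then serves as an approximate solution, and the remainder has diffusive size throughout a complex sector. This separates the heat kernel into a Gaussian term and an explicit sum over the holes. A hole at $y$ has weight of order $|y|^{-4}$ in this sum. These weights are square summable but not summable, so the sum concentrates around a logarithmic mean. Finally, Theorem~\ref{crit} comes from a spanning tree estimate valid for holes of any shape.

\section{\textbf{Holes and the Green function}}

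The constants $c,C$ depend only on the law and on $\xi$. The constants $C_\omega$ are almost surely finite and may also depend on $\omega$ and $M$. We write $B(x,r)$ for the Euclidean ball and $B(r)=B(0,r)$.

A \emph{hole} is a component of $\CC\setminus\hC$, where connections use open edges. Let $H(y)$ be the hole containing $y$, with $H(y)=\emptyset$ if there is none. The set $\partial H$ of sites outside $H$ that are joined to $H$ by an open edge is contained in $\hC$. The following fact is \cite[Proposition~2.3]{BP}; see also \cite[Section~2]{ABDH}.

\begin{lemma}\label{holes}
For every sufficiently small $\xi>0$ we have $\Q(\omega_b\ge\xi)>p_c(4)$ and $\Q(\diam H(0)\ge n)\le Ce^{-cn}$ for all $n\geq1$.
\end{lemma}

By Borel--Cantelli, $\diam H(y)\le C_\omega\log(2+|y|)$ for all $y$. We use this without further mention.

Let $G(x,y)=G_x(y)=\int_0^\infty h_t(x,y)\,dt$. We need the following results of \cite[Theorems~1.1 and~1.2, and Section~7]{ABDH}.

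\begin{proposition}\label{inputs}
There are constants $\sigma,c_G,\beta>0$ and $C_0>1$ such that, almost surely, for every $x\in\CC$:
\begin{enumerate}
\item[(a)] under $P^\omega_x$, the process $(X_{ts}/\sqrt t)_{s\ge0}$ converges in law to a Brownian motion with covariance $\sigma^2I$;
\item[(b)] $G(x,y)\le C|x-y|^{-2}$ for $y\in\CC$ with $|x-y|\ge R_x$, where $R_x\ge1$ and $\Q(x\in\CC,\,R_x>n)\le Ce^{-cn^\beta}$;
\item[(c)] $|x-y|^2G(x,y)\to c_G$ as $y\to\infty$ in $\CC$;
\item[(d)] for all large $R$, any $u\ge0$ on $\CC\cap B(x,R+1)$ that is harmonic in $\CC\cap B(x,R)$ satisfies $\max u\le C_0\min u$ on $\CC\cap B(x,R/C_0)$.
\end{enumerate}
\end{proposition}

In (d), the version in which each ball is replaced by the component of its center implies the one above, by the bound on chemical distances in \cite{AP}. We first make (c) uniform.

\begin{lemma}\label{unif}
Almost surely, for every $\varepsilon>0$ there is $L<\infty$ such that
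\[
\big|\,|x-y|^2G(x,y)-c_G\big|\le\varepsilon\qquad\text{for all $x,y\in\CC$ with }|x-y|\ge\varepsilon|x|+L .
\]
\end{lemma}

\begin{proof}
Call $x'\in\CC$ regular if (d) holds at $x'$ for all $R\ge N$, and $|\,|x'-y|^2G(x',y)-c_G|\le\varepsilon/2$ for all $y\in\CC$ with $|y-x'|\ge N$. Choose $N$ so that regular sites have positive density. Fix a small $\theta>0$. By the ergodic theorem, for large $r$ every point of $B(r/\varepsilon)$ is within distance $\theta r$ of a regular site.

Apply this to $x$, with $r=|x-y|$, and call the regular site $x'$. The function $G_y$ is positive and harmonic in $\CC\cap B(x',r/2)$. The usual iteration of (d) gives $|G_y(x)-G_y(x')|\le C\theta^\alpha G_y(x')$ for some constant $\alpha>0$. Taking $\theta$ small concludes the proof.
\end{proof}

Fix an environment with $0\in\CC$. On $\CC$ we use the bilinear forms
\[
\la f,g\ra=\sum_x\pi_\omega(x)f(x)g(x),\qquad \E(f,g)=\sum_{\{x,y\}}\omega_{xy}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big).
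\]
Functions may be complex valued, and $\|f\|_\E^2=\E(f,\bar f)$. A subscript, as in $\la f,g\ra_H$, restricts the sum to a set. The operator $A=I-P_\omega$ is self-adjoint on $\ell^2(\pi_\omega)$, with spectrum in $[0,2]$. Norms $\|\cdot\|_p$ refer to counting measure.

Let $\DD$ be the closure of the finitely supported functions under $\|\cdot\|_\E$. As on any transient network, $\DD$ contains $\ell^2(\pi_\omega)$ and each $G_x$, it is stable under $f\mapsto|f|$ and under truncation, and
\begin{equation}\label{repro}
\E(G_x,f)=f(x)\qquad(f\in\DD);
\end{equation}
see \cite[Chapter~9]{LP}.

It is convenient not to treat the hole of the origin as a hole. So we put
\[
K=\hC\cup H(0),\qquad D=\CC\setminus K .
\]
A \emph{cell} is either a hole contained in $D$ or a single site of $K$. A function $f$ is \emph{$D$-harmonic} if $Af=0$ on $D$. For example, $G_x$ is $D$-harmonic when $x\in K$. Let $\hat f$ be the $D$-harmonic function that agrees with $f$ on $K$. By Dirichlet's principle, $f\mapsto\hat f$ is a contraction of $\DD$.

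Let $\partial(y)=\{y\}$ for $y\in K$ and $\partial(y)=\partial H(y)$ for $y\in D$, and put $f^*(y)=\max_{\partial(y)}|f|$. By the maximum principle, $|f|\le f^*$ if $f$ is $D$-harmonic.

\begin{lemma}\label{weights}
Almost surely there is $V:\CC\to[1,\infty)$ such that $\sup_{R\ge1}R^{-4}\sum_{|y|\le R}V(y)^p<\infty$ for every $p$, and
\begin{align}
G_x^*(y)&\le V(y)(1+|x-y|)^{-2}&&(x,y\in\CC),\label{Gstar}\\
\|v^*/V\|_4&\le C\|v\|_\E&&(v\in\DD).\label{sob}
\end{align}
\end{lemma}

\begin{proof}
Let $W(y)=1+\sup_{x}(1+|x-y|)^2G(x,y)$. It is finite by Proposition~\ref{inputs}(b), since $G(x,y)\le G(y,y)$.

If $y\in\hC$, a self-avoiding path of at most $CR_y^4$ strong edges joins $y$ to a site $y'$ with $|y-y'|\ge R_y$. Cauchy--Schwarz along this path gives
\[
G(y,y)-G(y,y')\le CR_y^2\|G_y\|_\E=CR_y^2\,G(y,y)^{1/2}.
\]
Hence $G(y,y)\le CR_y^4$ and $W(y)\le CR_y^6$. So $W\1_{\hC}$ is a stationary field with all moments.

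Define $V(y)=\max_{y'\in\partial(y)}(1+|y-y'|)^2W(y')$. Then \eqref{Gstar} follows from the triangle inequality. Outside the finite set $H(0)$, $V$ agrees with a stationary field, which has all moments by Lemma~\ref{holes} and Cauchy--Schwarz. The ergodic theorem gives the bound on $\sum V^p$.

By symmetry, $G(y,y')\le\sqrt{W(y)W(y')}\,(1+|y-y'|)^{-2}$. Let $b\ge0$ have finite support. Then \eqref{repro} and the Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL} give
\[
\sum_yb(y)|v(y)|\le\Big(\sum_{y,y'}b(y)b(y')G(y,y')\Big)^{1/2}\|v\|_\E\le C\big\|b\sqrt W\big\|_{4/3}\|v\|_\E .
\]
By duality, $\|v/\sqrt W\|_4\le C\|v\|_\E$. Finally, since $W\geq1$,
\[
\sum_y\frac{v^*(y)^4}{V(y)^4}\le\sum_{y,y'}\frac{|v(y')|^4}{W(y')^4(1+|y-y'|)^8}\le C\big\|v/\sqrt W\big\|_4^4 .\qedhere
\]
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}

After some preliminaries, we isolate the Gaussian term in part~\ref{ss:gauss}. The contribution of the holes is computed in part~\ref{ss:holes}.

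\subsection{Preliminaries}
For a hole $H$, let $A_H$ be the operator $A$ on $H$ with zero boundary values. It is positive definite on $\ell^2(H,\pi_\omega)$, and $e^{-tA_H}$ is the semigroup of the walk killed on leaving $H$. Let
\[
\SSS=\{z\ne0:\ |\arg z|\le3\pi/4\}.
\]
For $z\in\SSS$ and $\alpha,\alpha'\ge0$ we have
\begin{equation}\label{sector}
|\alpha+z\alpha'|\ge\alpha/\sqrt2 .
\end{equation}

Define $\Pi_z$ to be the identity on $K$ and $A_H(A_H+z)^{-1}$ on each hole $H\subset D$. It acts cell by cell and is symmetric for $\la\cdot,\cdot\ra$. By \eqref{sector}, its norm on each cell is at most $\sqrt2$. On a hole, $\Pi_zf=f-z(A_H+z)^{-1}f$. So if $f$ is $D$-harmonic, $\Pi_zf$ is the unique function with
\begin{equation}\label{Pi}
\Pi_zf=f\ \text{ on }K,\qquad(A+z)\Pi_zf=0\ \text{ on }D .
\end{equation}

The next bound holds however deep the traps are.

\begin{lemma}\label{key}
Let $R\ge1$, $x\in K$ and $z\in\SSS$, and let $\Lambda\subset B(R)$ be a union of cells. If $f$ vanishes outside $\Lambda$ and $|f|\le G_x$, then for every $D$-harmonic $v\in\DD$,
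\[
|\la\Pi_zf,v\ra|\le C_\omega\big(|\Lambda|/R^4\big)^{1/24}R\,\|v\|_\E .
\]
\end{lemma}

\begin{proof}
Since $\pi_\omega\le8$, a cell $H$ contributes at most $8\sqrt2\,|H|\max_H|f|\max_H|v|$. So the left side is at most $C\sum_{y\in\Lambda}G_x^*(y)v^*(y)$. By \eqref{Gstar} and H\"older's inequality, this is at most
\[
C\,\|v^*/V\|_4\ \|V^2\1_\Lambda\|_{12}\ \big\|(1+|x-\cdot|)^{-2}\1_{B(R)}\big\|_{3/2}.
\]
The first norm is bounded by \eqref{sob}, and the third is at most $CR^{2/3}$. The second is at most $|\Lambda|^{1/24}\|V^2\1_{B(R)}\|_{24}\le C_\omega|\Lambda|^{1/24}R^{1/6}$.
\end{proof}

For $t\ge1$ and $x\in K\cap B(M\sqrt t)$, let $\varphi_x$ be the $D$-harmonic function equal to $(G_x-1/t)_+$ on $K$. Then
\begin{equation}\label{phi}
0\le\varphi_x\le G_x,\qquad\supp\varphi_x\subset B(C_\omega\sqrt t),\qquad\|G_x-\varphi_x\|_\E^2\le1/t .
\end{equation}
The first property is the maximum principle, and the second follows from Lemma~\ref{unif}. For the third, note that $G_x-\varphi_x=\hat g$ with $g=\min(G_x,1/t)$, and that $\E(g,g)\le\E(G_x,g)=g(x)$.

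\subsection{The Gaussian term}\label{ss:gauss}
Put
\begin{equation}\label{T}
T_t(x)=t^2\sum_{H\subset D}\big\la\varphi_0,\,A_H^2e^{-tA_H}G_x\big\ra_H .
\end{equation}
The sum is over holes and has finitely many nonzero terms.

\begin{proposition}\label{split}
Almost surely, $c_G=(2\pi^2\sigma^2m)^{-1}$ and, uniformly over $x\in K\cap B(M\sqrt t)$,
\[
t^2h_t(0,x)=a\exp\Big(-\frac{|x|^2}{2\sigma^2t}\Big)+T_t(x)+o(1).
\]
\end{proposition}

\begin{proof}
For $\zeta\in\SSS$ write $z=\zeta/t$. Let $\delta_0=\1_{\{0\}}/\pi_\omega(0)$ and $u_z=(A+z)^{-1}\delta_0$, so that $z\mapsto u_z(x)$ is the Laplace transform of $h_\cdot(0,x)$. We study the analytic function
\begin{equation}\label{F}
F_{t,x}(\zeta)=t\big[u_z(x)-G_0(x)+z\la\Pi_z\varphi_0,G_x\ra\big].
\end{equation}

\smallskip\noindent\emph{Step 1: a bound in the sector.} Put
\[
w=u_z-\Pi_z\varphi_0,\qquad f=(A+z)w=\delta_0-(A+z)\Pi_z\varphi_0 .
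\]
By \eqref{Pi}, $f$ is supported on a finite subset of $K$, and $w=\Pi_z\hat w$.

Let $v\in\DD$ be $D$-harmonic. Since $\Pi_z\varphi_0-\varphi_0$ has finite support in $D$, we have $\E(\Pi_z\varphi_0,v)=\E(\varphi_0,v)$. Therefore
\begin{equation}\label{fv}
\la f,v\ra=\E(G_0-\varphi_0,v)-z\la\Pi_z\varphi_0,v\ra .
\end{equation}
Lemma~\ref{key} and \eqref{phi} now give
\begin{equation}\label{fbound}
|\la f,v\ra|\le C_\omega(1+|\zeta|)\,t^{-1/2}\|v\|_\E .
\end{equation}
As $\la f,v\ra=\la f,\hat v\ra$, this bound holds for every $v\in\DD$. Take $v=\bar w$. Since $\la f,\bar w\ra=\|w\|_\E^2+z\la w,\bar w\ra$, \eqref{sector} yields
\begin{equation}\label{wbound}
\|w\|_\E\le C_\omega(1+|\zeta|)\,t^{-1/2}.
\end{equation}

Next, by \eqref{repro} and $Aw=f-zw$,
\[
w(x)=\E(G_x-\varphi_x,w)+\la f,\varphi_x\ra-z\la w,\varphi_x\ra .
\]
Also $w(x)=u_z(x)-\varphi_0(x)$, and \eqref{fv} gives $\la f,G_x\ra=G_0(x)-\varphi_0(x)-z\la\Pi_z\varphi_0,G_x\ra$. Combining these three identities,
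\[
t^{-1}F_{t,x}(\zeta)=\E(G_x-\varphi_x,w)-\la f,G_x-\varphi_x\ra-z\la\Pi_z\varphi_x,\hat w\ra .
\]
We bound the three terms with \eqref{phi}, \eqref{fbound}, \eqref{wbound} and Lemma~\ref{key}, and obtain
\begin{equation}\label{Fbound}
|F_{t,x}(\zeta)|\le C_\omega(1+|\zeta|)^2\qquad(\zeta\in\SSS).
\end{equation}

\smallskip\noindent\emph{Step 2: the limit on the real axis.} By compactness, it is enough to prove the proposition along sequences with $t\to\infty$ and $x/\sqrt t\to y\in\R^4$. Fix $\zeta>0$. The resolvent identity $G_0(x)-u_z(x)=z\la u_z,G_x\ra$ shows that
\[
F_{t,x}(\zeta)=-\zeta\la w,G_x\ra .
\]
Fix $\delta\in(0,1)$ and let $\Lambda$ be the union of the cells that meet $B(\delta\sqrt t)\cup B(x,\delta\sqrt t)$. For large $t$, Lemma~\ref{key} with $R=(M+2)\sqrt t$ and \eqref{wbound} give
\begin{equation}\label{inner}
|\la w,G_x\ra_\Lambda|=|\la\Pi_z(G_x\1_\Lambda),\hat w\ra|\le C_\omega(1+\zeta)\,\delta^{1/6}.
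\end{equation}

By Lemma~\ref{unif}, uniformly over $x'\in\CC\setminus\Lambda$ and with $y'=x'/\sqrt t$,
\[
tG_x(x')=c_G|y-y'|^{-2}+o(1),\qquad t\varphi_0(x')=(c_G|y'|^{-2}-1)_++o(1).
\]
Let $O_\delta=\{y'\in\R^4:|y'|>\delta,\ |y'-y|>\delta\}$ and
\[
U_\zeta(y')=\int_0^\infty e^{-\zeta s}(2\pi\sigma^2s)^{-2}e^{-|y'|^2/(2\sigma^2s)}\,ds .
\]
The invariance principle gives
\[
\la u_z,G_x\ra_{\Lambda^c}=\int_0^\infty e^{-\zeta s}E^\omega_0\big[tG_x(X_{ts});X_{ts}\notin\Lambda\big]\,ds\longrightarrow\int_{O_\delta}U_\zeta(y')\frac{c_G\,dy'}{|y-y'|^2}.
\]
The ergodic theorem gives
\[
\la\varphi_0,G_x\ra_{\Lambda^c}\longrightarrow m\int_{O_\delta}(c_G|y'|^{-2}-1)_+\frac{c_G\,dy'}{|y-y'|^2}.
\]
The last limit is unchanged if $\varphi_0$ is replaced by $\Pi_z\varphi_0$. Indeed, $I-\Pi_z$ has norm $z/(z+\lambda_H)$ on a hole $H$, where $\lambda_H>0$ is the lowest eigenvalue of $A_H$. So the difference is at most a constant, depending on $\delta$, times
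\[
t^{-2}\sum_{x'\in D\cap B(C_\omega\sqrt t)}\frac z{z+\lambda_{H(x')}} .
\]
This tends to zero: bound $z$ by a fixed $z_0$, apply the ergodic theorem, and let $z_0\downarrow0$.

Together with \eqref{inner}, these limits show that every limit point of $\la w,G_x\ra$ lies within $C_\omega(1+\zeta)\delta^{1/6}$ of
\[
I_\delta(\zeta)=\int_{O_\delta}\Big[U_\zeta(y')-m(c_G|y'|^{-2}-1)_+\Big]\frac{c_G\,dy'}{|y-y'|^2}.
\]
Hence $I(\zeta)=\lim_{\delta\downarrow0}I_\delta(\zeta)$ exists and is finite, and $F_{t,x}(\zeta)\to-\zeta I(\zeta)$.

Apply this with $x=0$. As $y'\to0$ we have $U_\zeta(y')\sim U_0(y')=(2\pi^2\sigma^2|y'|^2)^{-1}$. So $I_\delta$ would diverge logarithmically unless $mc_G=(2\pi^2\sigma^2)^{-1}$. This identifies $c_G$, and shows that $c_G|\cdot|^{-2}=U_0/m$.

Return to a general $y$, and write $\lambda_p=\sigma^2|p|^2/2$. By Fourier inversion,
\begin{equation}\label{I}
I(\zeta)-I(1)=\frac1m\big((U_\zeta-U_1)*U_0\big)(y)=\frac1{m(2\pi)^4}\int_{\R^4}\frac{e^{ip\cdot y}}{\lambda_p}\Big(\frac1{\lambda_p+\zeta}-\frac1{\lambda_p+1}\Big)dp .
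\end{equation}
The last integral converges absolutely and extends $I$ analytically to the interior of $\SSS$.

\smallskip\noindent\emph{Step 3: inversion.} Let $\Gamma$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le2\pi/3\}$, oriented upwards, and put $\mathcal J[g]=\frac1{2\pi i}\int_\Gamma e^\zeta g(\zeta)\,d\zeta$. Then $\mathcal J$ annihilates polynomials, and for $\lambda\ge0$,
\[
\mathcal J\Big[\frac1{\lambda+\zeta}\Big]=e^{-\lambda},\qquad\mathcal J\Big[\frac{-\zeta}{\lambda+\zeta}\Big]=\lambda e^{-\lambda}.
\]
By the spectral theorem, $\mathcal J[tu_{\zeta/t}(x)]=t^2h_t(0,x)$. Diagonalizing each $A_H$ gives $\mathcal J[-\zeta\la\Pi_{\zeta/t}\varphi_0,G_x\ra]=T_t(x)$. So \eqref{F} implies
\[
t^2h_t(0,x)=T_t(x)+\mathcal J[F_{t,x}].
\]
By \eqref{Fbound}, Step 2 and Vitali's theorem, $F_{t,x}(\zeta)\to-\zeta I(\zeta)$ in the interior of $\SSS$. Dominated convergence, \eqref{I} and Fubini's theorem finally give
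\[
\mathcal J[F_{t,x}]\longrightarrow\frac1{m(2\pi)^4}\int_{\R^4}e^{ip\cdot y}e^{-\lambda_p}\,dp=a\,e^{-|y|^2/(2\sigma^2)}.\qedhere
\]
\end{proof}

\subsection{The contribution of the holes}\label{ss:holes}
Let $\Phi(s)=s^2e^{-s}$. If $y$ lies in a hole $H$, let $(\lambda_j,\psi_j)$ be the eigenvalues and real orthonormal eigenfunctions of $A_H$, and set
\begin{equation}\label{eta}
\eta_y(t)=\frac{t^2}{|H|}\big\la1,A_H^2e^{-tA_H}1\big\ra_H=\frac1{|H|}\sum_j\la\psi_j,1\ra_H^2\,\Phi(\lambda_jt).
\end{equation}
Otherwise set $\eta_y=0$. This is a stationary field. Since $\sum_j\la\psi_j,1\ra_H^2=\pi_\omega(H)\le8|H|$, we have $0\le\eta_y\le8$. Moreover $\eta_y(t)\to0$ as $t\to\infty$.

By translation invariance, we may average the integrand in \eqref{rho} over the hole $H=H(0)$. This gives
\begin{equation}\label{mu}
S(t)=\frac1m\EE\Big[\frac1{|H|}\sum_j\la\psi_j,1\ra_H^2\,e^{-\lambda_jt};\ H\ne\emptyset\Big].
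\end{equation}
This formula defines the measure $\mu$ in \eqref{rhoprop}, and it shows that $\EE\eta_y(t)=m\rho(t)$.

We now show that the holes average out on all spatial scales at once. Let $\mathcal A_k=\{y\in\Z^4:2^k\le|y|<2^{k+1}\}$ and
\[
Z_k(t)=\sum_{y\in\mathcal A_k}|y|^{-4}\big(\eta_y(t)-m\rho(t)\big).
\]

\begin{lemma}\label{shell}
Almost surely, $\sum_{k\ge0}|Z_k(t)|\to0$ as $t\to\infty$. Consequently,
\[
\vartheta(t):=\eta_0(t)+\sup_{k\geq0}\sum_{y\in\mathcal A_k}|y|^{-4}\eta_y(t)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of functions on $[1,\infty)$ with norm
\[
\|g\|_{\mathcal H}^2=\int_1^\infty\big(g(t)^2+t^2g'(t)^2\big)\frac{dt}t .
\]
In the variable $\log t$ this is the Sobolev space $H^1$ of a half-line. So its elements tend to zero at infinity and satisfy $\sup|g|\le C\|g\|_{\mathcal H}$. By scaling, $\|\Phi(\lambda\,\cdot)\|_{\mathcal H}\le C$ for all $\lambda>0$. Hence $\|\eta_y\|_{\mathcal H}\le C$.

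We approximate $\eta_y$ by a local variable. Let $\hC_n$ be the set of sites that are joined by strong edges to a site at distance at least $n$. Let $H_n$ be the set of sites that can be reached from $y$ by open paths avoiding $\hC_n$. If $H_n$ is nonempty, has diameter less than $n$ and is joined to $\hC_n$ by an open edge, define $\eta_y^{(n)}$ by \eqref{eta} with $H=H_n$. Otherwise put $\eta_y^{(n)}=0$.

This variable depends only on the edges in $B(y,2n+3)$, and $\|\eta^{(n)}_y\|_{\mathcal H}\le C$. It equals $\eta_y$ unless $\diam H(y)\ge n$ or $B(y,n+1)$ meets $\hC_n\setminus\hC$. The probability of this is at most $Ce^{-cn}$, by Lemma~\ref{holes} and the exponential tail of the radius of a finite supercritical cluster \cite[Theorems~8.18 and~8.21]{G}.

Taking $n$ of order $|y-y'|/10$ and using independence, we get
\[
\big|\EE\,(\eta_y-m\rho,\ \eta_{y'}-m\rho)_{\mathcal H}\big|\le Ce^{-c|y-y'|}.
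\]
Therefore $\EE\|Z_k\|_{\mathcal H}^2\le C2^{-4k}$, and $\sum_k\|Z_k\|_{\mathcal H}<\infty$ almost surely. Each $Z_k(t)$ tends to zero, so the first claim follows by dominated convergence. The second follows since $\rho(t)\to0$ and $\sum_{\mathcal A_k}|y|^{-4}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $g$ is harmonic in a hole $H$, then
\[
A_Hg(y)=\sum_{y'\in\partial H}P_\omega(y,y')g(y')\qquad(y\in H).
\]
So $A_Hg$ lies between $(\min_{\partial H}g)A_H1$ and $(\max_{\partial H}g)A_H1$, and $A_H1\ge0$. The term of $H$ in \eqref{T} equals $t^2\la A_H\varphi_0,e^{-tA_H}A_HG_x\ra_H$, and $e^{-tA_H}$ preserves positivity. It follows that
\begin{equation}\label{sandwich}
\sum_{y\in D}\Big(\min_{\partial(y)}\varphi_0\Big)\Big(\min_{\partial(y)}G_x\Big)\eta_y(t)\le T_t(x)\le\sum_{y\in D}\varphi_0^*(y)\,G_x^*(y)\,\eta_y(t).
\end{equation}

Fix a small $\varepsilon>0$. By Lemma~\ref{unif} there is $L=L(\varepsilon,\omega)\ge1$ with the following property. If $x\in K$, $y\in D$ and $|y|\ge L(1+|x|)$, then all values of $G_0$ and $G_x$ on $\partial(y)$ lie between $(1\pm\varepsilon)c_G|y|^{-2}$. We also take $L$ so large that $H(0)\subset B(L/2)$.

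Let $r_1$ be the smallest power of two above $L(1+|x|)$, and $r_2$ the largest power of two below $\sqrt{\varepsilon c_Gt}$. We split both sums in \eqref{sandwich} into three ranges. All estimates are uniform in $x$.

\smallskip\noindent\emph{The range $|y|<r_1$.} We use $\varphi_0^*(y)\le C_\omega(1+|y|)^{-2}$ and \eqref{Gstar}. One of $|y|$ and $|x-y|$ is at least $|x|/2$, so this range contributes at most
\[
\frac{C_\omega}{(1+|x|)^2}\sum_{|y|<r_1}V(y)\,\eta_y(t)\Big[\frac1{(1+|y|)^2}+\frac1{(1+|x-y|)^2}\Big].
\]
We have $\sum_{|y|<r_1}\eta_y(t)^6\le Cr_1^4\vartheta(t)$. H\"older's inequality with exponents $6$, $6$ and $3/2$ therefore bounds the display by
\[
C_\omega(1+|x|)^{-2}r_1^2\,\vartheta(t)^{1/6}\le C_\omega L^2\vartheta(t)^{1/6}=o(1).
\]

\smallskip\noindent\emph{The range $|y|\ge\max(r_1,r_2)$.} Since $\varphi_0^*$ vanishes outside $B(C_\omega\sqrt t)$, the number of shells $\mathcal A_k$ involved is bounded in $t$. Each contributes at most $C\vartheta(t)=o(1)$.

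\smallskip\noindent\emph{The range $r_1\le|y|<r_2$.} Here $1/t\le\varepsilon c_G|y|^{-2}$, so the values of $\varphi_0$ on $\partial(y)$ lie between $(1\pm2\varepsilon)c_G|y|^{-2}$. By Lemma~\ref{shell}, this range contributes
\[
(1+O(\varepsilon))\,c_G^2\,m\rho(t)\sum_{r_1\le|y|<r_2}|y|^{-4}+o(1)
\]
to both sides of \eqref{sandwich}. The unit sphere of $\R^4$ has area $2\pi^2$. So the last sum equals $\pi^2\log_+\frac t{1+|x|^2}$, up to an error bounded in terms of $\varepsilon$ and $L$.

\smallskip
Now $\rho(t)\to0$, and $\pi^2c_G^2m=a$ by Proposition~\ref{split}. We have shown that
\[
T_t(x)=(1+O(\varepsilon))\,a\,\rho(t)\log_+\frac t{1+|x|^2}+o(1).
\]
Insert this in Proposition~\ref{split}. The Gaussian term is bounded below for $|x|\le M\sqrt t$, and $\varepsilon$ is arbitrary, so \eqref{mainformula} follows.
\end{proof}

\section{\textbf{Proof of Theorem \ref{crit} and of the corollaries}}

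\subsection{Proof of the criterion}
The upper bound in \eqref{twosided} rests on a deterministic estimate. Let $N(H)$ be the set of edges, open or not, with an endpoint in the hole $H$. Call an open edge $e\in N(H)$ a \emph{gate} if at least $13$ other edges of $N(H)$ have conductance at most $\omega_e$.

\begin{lemma}\label{tree}
If $y$ lies in a hole $H$, then for all $t>0$,
\[
\eta_y(t)\le\frac Ct+C|H|\sum_{e\text{ gate}}\min\Big(t\omega_e,\frac1{t\omega_e}\Big).
\]
\end{lemma}

\begin{proof}
Put $n=|H|$ and $z=1/t$. Let $v=z(A_H+z)^{-1}1$ on $H$ and $v=0$ elsewhere. Then $0\le v\le1$ and $A_Hv=z(1-v)$ on $H$. Since $\Phi(s)\le Cs/(1+s)^2$,
\begin{equation}\label{etav}
n\,\eta_y(t)\le C\sum_j\la\psi_j,1\ra_H^2\frac{z\lambda_j}{(\lambda_j+z)^2}=\frac Cz\,\E(v,v).
\end{equation}

Identify all sites outside $H$ with a single root. The open edges of $N(H)$ then form a connected graph. Choose a spanning tree of maximal total conductance. For a tree edge $e$, let $H_e\subset H$ be the set of sites that $e$ separates from the root in the tree. By maximality, every edge with exactly one endpoint in $H_e$ has conductance at most $\omega_e$.

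Let $J_e=\la A_Hv,1\ra_{H_e}$. On the one hand, $0\le J_e\le z\pi_\omega(H_e)$. On the other hand, $J_e$ is the total current of $v$ out of $H_e$, so $J_e\le8n\omega_e$.

Write $v=\sum_e(\nabla_ev)\1_{H_e}$, where the sum is over tree edges and $\nabla_ev$ is the increment of $v$ along $e$ away from the root. Then
\[
\E(v,v)=\sum_eJ_e\nabla_ev\le\Big(\sum_e\frac{J_e^2}{\omega_e}\Big)^{1/2}\E(v,v)^{1/2},
\]
and therefore
\[
\frac{\E(v,v)}z\le\sum_e\min\Big(\frac{z\,\pi_\omega(H_e)^2}{\omega_e},\frac{64n^2\omega_e}z\Big).
\]

If $H_e$ is a single site, then $\pi_\omega(H_e)\le8\omega_e$, and the term of $e$ is at most $64z$. Otherwise $H_e$ meets at least two lattice lines in each of at least three coordinate directions, and at least one line in the fourth. So it has at least $14$ boundary edges, and $e$ is a gate. Since $\pi_\omega(H_e)\le8n$, its term is at most $64n^2\min(z/\omega_e,\omega_e/z)$. The tree has $n$ edges, so \eqref{etav} gives the result.
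\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $t\in[2^k,2^{k+1}]$.

\smallskip\noindent\emph{Upper bound.} Give each edge one of three types, according to whether its conductance lies in $\{0\}$, $(0,\xi)$ or $[\xi,1]$. The types determine $H=H(0)$. Given the types, the conductances are independent, and the conditional law of each is at most a constant multiple of its unconditional law.

So for $14$ given edges, the conditional probability that the first lies in $(2^{-j-1},2^{-j}]$ and the others in $[0,2^{-j}]$ is at most $Cq_j$. There are at most $(8|H|)^{14}$ ways to choose such edges in $N(H)$. Lemma~\ref{tree} gives
\[
m\rho(t)=\EE\eta_0(t)\le C2^{-k}+C\,\EE\big[|H(0)|^{15}\big]\sum_{j\ge0}2^{-|j-k|}q_j .
\]
The expectation is finite by Lemma~\ref{holes}. The term $C2^{-k}$ can be absorbed in the sum, because some $q_j$ is positive.

\smallskip\noindent\emph{Lower bound.} Let $2^{-k}<\xi$, fix a neighbor $o$ of the origin, and put $H=\{0,o\}$. Consider three independent events:
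\begin{itemize}
\item the edge $\{0,o\}$ is strong;
\item one specified boundary edge of $H$ has conductance in $(2^{-k-1},2^{-k}]$, and the other $13$ have conductance at most $2^{-k}$;
\item each neighbor of $H$ is joined to infinity by strong edges that do not touch $H$.
\end{itemize}
The second has probability $q_k$. The first and third have positive probabilities that do not depend on $k$; for the third, make all edges not touching $H$ strong in a large box that meets an infinite strong path.

When all three occur, $H$ is a hole. The lowest eigenvalue of $A_H$ is
\[
\lambda_1=1-\frac{\omega_{0o}}{\sqrt{\pi_\omega(0)\pi_\omega(o)}}\in[c2^{-k},C2^{-k}],
\]
with eigenfunction $\psi_1=(2\pi_\omega)^{-1/2}$. So $\la\psi_1,1\ra_H^2\ge2\xi$, and \eqref{eta} gives $\eta_0(t)\ge c$. Hence $m\rho(t)\ge cq_k$. This proves \eqref{twosided}.

\smallskip
Since $q_j\le1$, the terms with $j\le k/2$ in \eqref{twosided} add up to $O(2^{-k/2})$. The others add up to at most $Ck^{-1}\sup_{j>k/2}jq_j$. Thus
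\[
c\limsup_{k\to\infty}kq_k\le\limsup_{t\to\infty}\rho(t)\log t\le C\limsup_{k\to\infty}kq_k .
\]
Statements (i) and (ii) now follow from Theorem~\ref{main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
\begin{proof}
(i) We have $q_k\le\Q(\omega_b\le2^{-k})^{14}$, which gives $kq_k\to0$ under \eqref{poly} and under the logarithmic tail condition. For the last condition, recall that a summable monotone sequence is $o(1/k)$.

(ii) By \eqref{rhoprop}, there is a positive function $\varepsilon(t)\downarrow0$ with $\int_2^\infty\frac{\rho(t)}{\varepsilon(t)}\frac{dt}t<\infty$. Let $E=\{t\ge2:\rho(t)\log t>\varepsilon(t)\}$. Then $\int_E\frac{dt}{t\log t}<\infty$. In particular $E$ has logarithmic density zero and its complement is unbounded. Outside $E$ we have $\rho(t)\log t\to0$, and Theorem~\ref{main} applies.

(iii) Since $t_{j+1}\ge2t_j$, the sum $\sum_j\Phi(\lambda t_j)$ is bounded uniformly in $\lambda$. So $\sum_j\rho(t_j)<\infty$ for every law. If the stated lower bound holds, Theorem~\ref{main} and $b_j\to\infty$ give $b_j\le C\rho(t_j)\log t_j$ for large $j$. Hence $\sum_jb_j/\log t_j<\infty$.

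Conversely, suppose that $\varepsilon_j=b_j/\log t_j$ is summable. The integers $k_j=\lfloor\log_2t_j\rfloor$ are strictly increasing. Put
\[
s_j=\Big(\sum_{i\ge j}\varepsilon_i\Big/\sum_{i\ge1}\varepsilon_i\Big)^{1/14},\qquad\Q(\omega_b=2^{-k_j})=s_j-s_{j+1}.
\]
This defines a law on $(0,1]$, for which
\[
q_{k_j}=(s_j-s_{j+1})s_j^{13}\ge\frac{s_j^{14}-s_{j+1}^{14}}{14}=c\,\varepsilon_j .
\]
By \eqref{twosided}, $\rho(t_j)\log t_j\ge cb_j$ for large $j$, and Theorem~\ref{main} concludes the proof.
\end{proof}

\subsection{The discrete-time case}
\begin{proof}[Proof of Corollary \ref{disc}]
Let $\nu_{xy}$ be the spectral measure of $A$ such that $h_t(x,y)=\int e^{-\lambda t}\nu_{xy}(d\lambda)$. The lattice is bipartite, so the map $\lambda\mapsto2-\lambda$ multiplies $\nu_{0x}$ by $(-1)^{x_1+\dots+x_4}$. Under the parity condition we therefore have
\[
\frac{P^n_\omega(0,x)}{\pi_\omega(x)}=2\int_{[0,1)}(1-\lambda)^n\,\nu_{0x}(d\lambda).
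\]
On $[0,2]$ we have $|(1-\lambda)^n\1_{\{\lambda<1\}}-e^{-n\lambda}|\le Cn^{-1}e^{-n\lambda/2}$. By Cauchy--Schwarz,
\[
\Big|\frac{P^n_\omega(0,x)}{\pi_\omega(x)}-2h_n(0,x)\Big|\le\frac Cn\sqrt{h_{n/2}(0,0)\,h_{n/2}(x,x)} .
\]
Theorem~\ref{main} gives $h_{n/2}(0,0)\le C_\omega n^{-2}\log n$. Since $h_t(x,x)$ decreases in $t$, we also have $h_{n/2}(x,x)\le2G(x,x)/n$. For $x\in K\cap B(M\sqrt n)$, Lemma~\ref{weights} with $p=8$ gives $G(x,x)\le V(x)\le C_\omega n^{1/4}$.

So the error is $o(n^{-2})$, uniformly in $x$. By Theorem~\ref{main}, $n^2h_n(0,x)$ is bounded below on the same range of $x$, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDH} S.~Andres, M.~T.~Barlow, J.-D.~Deuschel and B.~M.~Hambly, Invariance principle for the random conductance model, \emph{Probab. Theory Related Fields} \textbf{156} (2013), 535--580.

\bibitem{ADS} S.~Andres, J.-D.~Deuschel and M.~Slowik, Harnack inequalities on weighted graphs and some applications to the random conductance model, \emph{Probab. Theory Related Fields} \textbf{164} (2016), 931--977.

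\bibitem{AP} P.~Antal and A.~Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} \textbf{24} (1996), 1036--1048.

\bibitem{Ba} M.~T.~Barlow, Random walks on supercritical percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 3024--3084.

\bibitem{BH} M.~T.~Barlow and B.~M.~Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters, \emph{Electron. J. Probab.} \textbf{14} (2009), 1--27.

\bibitem{BBHK} N.~Berger, M.~Biskup, C.~E.~Hoffman and G.~Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 374--392.

\bibitem{BB} M.~Biskup and O.~Boukhadra, Subdiffusive heat-kernel decay in four-dimensional i.i.d.\ random conductance models, \emph{J. Lond. Math. Soc.} \textbf{86} (2012), 455--481.

\bibitem{BLRV} M.~Biskup, O.~Louidor, A.~Rozinov and A.~Vandenberg-Rodes, Trapping in the random conductance model, \emph{J. Stat. Phys.} \textbf{150} (2013), 66--87.

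\bibitem{BP} M.~Biskup and T.~M.~Prescott, Functional CLT for random walk among bounded random conductances, \emph{Electron. J. Probab.} \textbf{12} (2007), 1323--1348.

\bibitem{B1} O.~Boukhadra, Heat-kernel estimates for random walk among random conductances with heavy tail, \emph{Stochastic Process. Appl.} \textbf{120} (2010), 182--194.

\bibitem{B2} O.~Boukhadra, Standard spectral dimension for the polynomial lower tail random conductances model, \emph{Electron. J. Probab.} \textbf{15} (2010), 2069--2086.

\bibitem{B3} O.~Boukhadra, On heat kernel decay for the random conductance model, arXiv:1710.00168.

\bibitem{BKM} O.~Boukhadra, T.~Kumagai and P.~Mathieu, Harnack inequalities and local central limit theorem for the polynomial lower tail random conductance model, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1413--1448.

\bibitem{Del} T.~Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 181--232.

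\bibitem{FM} L.~R.~G.~Fontes and P.~Mathieu, On symmetric random walks with random conductances on $\Z^d$, \emph{Probab. Theory Related Fields} \textbf{134} (2006), 565--602.

\bibitem{G} G.~Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{M} P.~Mathieu, Quenched invariance principles for random walks with random conductances, \emph{J. Stat. Phys.} \textbf{130} (2008), 1025--1046.

\bibitem{MR} P.~Mathieu and E.~Remy, Isoperimetry and heat kernel decay on percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 100--128.

\end{thebibliography}

\end{document}
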